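\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,url,hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\aut#1{{\mathrm{Aut}(#1)}}
\def\disp#1{\mathrm{Dis^+}(#1)}

\title{Idempotent latin solutions of the Yang-Baxter equation and the associative law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Stanovsk\'y and Vojt\v echovsk\'y proved that the idempotent latin solutions of the Yang-Baxter equation are the mappings $(x,y)\mapsto(x\varphi(y),1)$, where $\varphi$ is an automorphism of a group, and they classified these solutions up to isomorphism. We give a short proof from the definitions, valid for sets of any cardinality. One substitution into the Yang-Baxter equation produces the identity element, a second produces the automorphism, and what is left of the equation is the associative law. We also give short proofs of the descriptions of twisted Ward quasigroups and of twisted Ward left quasigroups of prime order.
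\end{abstract}

\maketitle

\section{Introduction}

We show that the group behind an idempotent latin solution of the Yang-Baxter equation can be read off directly from the equation.

The study of set-theoretic solutions, or \emph{braidings}, was proposed by Drinfeld \cite{Drinfeld}, and the idempotent ones were investigated by Lebed \cite{L}. Stanovsk\'y and Vojt\v echovsk\'y proved in \cite[Theorem 3.10]{SV} that the idempotent latin braidings are precisely the mappings
\begin{displaymath}
    r(x,y)=(x\varphi(c)^{-1}\varphi(y),c),
\end{displaymath}
where $\varphi$ is an automorphism and $c$ an element of a group, and that the isomorphism type of $r$ depends only on the group and on the conjugacy class of $\varphi$.

Their proof has four stages. Braidings are translated into \emph{twisted Ward quasigroups}, which involves deriving the second and third coordinates of the Yang-Baxter equation from the first. These quasigroups are shown to be isotopic to groups, by means of either the quadrangle criterion or the displacement group. The two unknown permutations in the isotopy are then found from a functional equation. Finally, the isomorphism problem is solved with the help of the theorem that isotopic groups are isomorphic. The only other proof known to us, due to Colazzo, Jespers, Kubat, Van Antwerpen and Verwimp \cite[Theorem 3.12 and Corollary 3.16]{CJKVV}, is for finite sets. It is part of a general theory of finite idempotent left nondegenerate braidings, and it finds the group as the torsion subgroup of the group of quotients of the structure semigroup.

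In Section \ref{sec:latin} we prove the full theorem, cf. Theorem \ref{Th:main}, with no translation to another class of quasigroups, no criterion for isotopy and no auxiliary group or semigroup. Write $r(x,y)=(x\circ y,x\bullet y)$. A single substitution shows that $x\bullet y$ is a constant $e$. With $\varphi(y)=e\circ y$ and $x\cdot y=x\circ\varphi^{-1}(y)$, the first coordinate of the Yang-Baxter equation becomes
\begin{displaymath}
    x\cdot\varphi(y\cdot w)=(x\cdot\varphi(y))\cdot\varphi(w).
\end{displaymath}
\emph{For $x=e$ this says that $\varphi$ is an automorphism, and for general $x$ it then says that the multiplication is associative.} Since the group is obtained from $r$ without any choices, the isomorphism problem is immediate as well.

Several ingredients have appeared before. The constancy of $x\bullet y$ corresponds to \cite[Lemma 3.3(i)]{SV}, and our calculation with isomorphisms is adapted from \cite[Proposition 3.8]{SV}. For finite sets, our multiplication agrees with the one that is eventually obtained in \cite{CJKVV}. Lebed \cite{L2} observed that associativity can be encoded by the Yang-Baxter equation for $(x,y)\mapsto(1,xy)$, the mirror image of the case $\varphi=1$. The idea of removing a twist from an associative law goes back to Suschkewitsch \cite{Sus} for finite quasigroups, and Fr\'egier and Gohr \cite{FG} use it for hom-associative algebras whose twisting map is a left translation. Our contribution is the direct passage from the braiding to the group. No result of these papers is used in the proofs.

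The remaining two sections are not needed for the main theorem. In Section \ref{sec:tw} we deduce its equivalent form for twisted Ward quasigroups. In Section \ref{sec:prime} we reprove the theorem on prime orders \cite[Theorem 4.7]{SV} and answer a question of \cite{SV} about the squaring mapping.

\section{Idempotent latin braidings}\label{sec:latin}

All underlying sets are nonempty and may be infinite. A set $X$ with a binary operation $\circ$ is a \emph{left quasigroup} if $y\mapsto x\circ y$ is bijective for every $x$, and a \emph{quasigroup} if, in addition, $x\mapsto x\circ y$ is bijective for every $y$.

Let $r:X\times X\to X\times X$, $r(x,y)=(x\circ y,x\bullet y)$, be a mapping. We call $r$ \emph{latin} if $(X,\circ)$ is a quasigroup, \emph{idempotent} if $r^2=r$, and a \emph{braiding} if
\begin{equation}\label{Eq:YB}
    (r\times 1)(1\times r)(r\times 1) = (1\times r)(r\times 1)(1\times r).\tag{YB}
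\end{equation}
An \emph{isomorphism} from $r$ to $s:Y\times Y\to Y\times Y$ is a bijection $f:X\to Y$ such that $(f\times f)r=s(f\times f)$. Isomorphisms preserve all three properties.

\begin{example}\label{Ex:Main}
For a group $G$ and $\varphi\in\aut{G}$, let
\begin{displaymath}
    r_{G,\varphi}(x,y)=(x\varphi(y),1).
\end{displaymath}
This mapping is clearly latin, and it is idempotent because it fixes every pair $(x,1)$. It is a braiding, since the two sides of \eqref{Eq:YB} act as
\begin{align*}
    &(x,y,z)\mapsto(x\varphi(y),1,z)\mapsto(x\varphi(y),\varphi(z),1)\mapsto(x\varphi(y)\varphi^2(z),1,1),\\
    &(x,y,z)\mapsto(x,y\varphi(z),1)\mapsto(x\varphi(y)\varphi^2(z),1,1)\mapsto(x\varphi(y)\varphi^2(z),1,1).
\end{align*}
\end{example}

To see that there are no other examples, we need only the first coordinates of $r^2=r$ and of \eqref{Eq:YB}, namely
\begin{align}
    (x\circ y)\circ(x\bullet y)&=x\circ y,\label{Eq:I}\\
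    x\circ(y\circ z)&=(x\circ y)\circ((x\bullet y)\circ z).\label{Eq:B}
\end{align}

\begin{proposition}\label{Pr:Key}
Let $(X,\circ)$ be a quasigroup and let $\bullet$ be a binary operation on $X$ such that \eqref{Eq:I} and \eqref{Eq:B} hold. Then there are a group $(X,\cdot)$ and $\varphi\in\aut{X,\cdot}$ such that $x\circ y=x\cdot\varphi(y)$ and $x\bullet y=1$ for all $x,y\in X$.
\end{proposition}

\begin{proof}
For $u\in X$, let $u'$ be the unique element with $u\circ u'=u$. Then \eqref{Eq:I} says $x\bullet y=(x\circ y)'$. Given any $u,y\in X$, choose $x$ with $x\circ y=u$ and put $z=y'$ in \eqref{Eq:B} to get
\begin{displaymath}
    u=u\circ(u'\circ y').
\end{displaymath}
Hence $u'\circ y'=u'$, that is, $y'=(u')'$. As $u$ and $y$ were arbitrary, $y'$ is a constant $e$, and so $x\bullet y=e$ for all $x,y\in X$.

Let $\varphi$ be the permutation $y\mapsto e\circ y$ and set $x\cdot y=x\circ\varphi^{-1}(y)$. Then $(X,\cdot)$ is a quasigroup with left identity $e$, and $x\circ y=x\cdot\varphi(y)$. Writing $w$ for $\varphi(z)$, we turn \eqref{Eq:B} into
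\begin{equation}\label{Eq:A}
    x\cdot\varphi(y\cdot w)=(x\cdot\varphi(y))\cdot\varphi(w)\quad\text{for all }x,y,w\in X.
\end{equation}
For $x=e$ this reads $\varphi(y\cdot w)=\varphi(y)\cdot\varphi(w)$, so $\varphi\in\aut{X,\cdot}$. Now \eqref{Eq:A} says
\begin{displaymath}
    x\cdot(\varphi(y)\cdot\varphi(w))=(x\cdot\varphi(y))\cdot\varphi(w),
\end{displaymath}
so $(X,\cdot)$ is associative. It has the left identity $e$ and, being a quasigroup, it has left inverses. It is therefore a group with $1=e$.
\end{proof}

The classification \cite[Theorem 3.10]{SV} follows.

\begin{theorem}\label{Th:main}
A mapping $r:X\times X\to X\times X$ is an idempotent latin braiding if and only if
\begin{equation}\label{Eq:Form}
    r(x,y)=(x\varphi(c)^{-1}\varphi(y),c)
\end{equation}
for some group $G=(X,\cdot)$, some $\varphi\in\aut{G}$ and some $c\in X$. Moreover:
\begin{enumerate}
\item[(i)] The mapping \eqref{Eq:Form} is isomorphic to $r_{G,\varphi}$, which is the case $c=1$.
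\item[(ii)] The isomorphisms from $r_{G,\varphi}$ to $r_{H,\psi}$ are precisely the group isomorphisms $f:G\to H$ with $f\varphi=\psi f$. In particular, $r_{G,\varphi}$ and $r_{G,\psi}$ are isomorphic if and only if $\varphi$ and $\psi$ are conjugate in $\aut{G}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{Pr:Key}, an idempotent latin braiding has the form \eqref{Eq:Form} with $c=1$. Conversely, if $r$ is given by \eqref{Eq:Form}, then $r(cx,cy)=(cx\varphi(y),c)$, so $x\mapsto cx$ is an isomorphism from $r_{G,\varphi}$ to $r$. This proves (i), and $r$ is an idempotent latin braiding by Example \ref{Ex:Main}.

For (ii), a bijection $f:G\to H$ is an isomorphism from $r_{G,\varphi}$ to $r_{H,\psi}$ if and only if
\begin{displaymath}
    f(1)=1\quad\text{and}\quad f(x\varphi(y))=f(x)\psi(f(y))\quad\text{for all }x,y\in G.
\end{displaymath}
A group isomorphism with $f\varphi=\psi f$ satisfies these conditions. Conversely, if they hold, then $x=1$ gives $f\varphi=\psi f$. Hence $f(x\varphi(y))=f(x)f(\varphi(y))$, and $f$ is a group isomorphism.
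\end{proof}

\section{Twisted Ward quasigroups}\label{sec:tw}

For a left quasigroup $(X,*)$, write $L_x(y)=x*y$. Following \cite{SV}, we call $(X,*)$ \emph{twisted Ward} if it satisfies
\begin{equation}\label{Eq:tW}
    (x*y)*(x*z)=(y*y)*(y*z),\tag{tW}
\end{equation}
that is, if $L_{x*y}L_x$ does not depend on $x$. Proposition \ref{Pr:Key} also yields \cite[Theorem 3.7]{SV}.

\begin{corollary}\label{Cr:tW}
A quasigroup $(X,*)$ satisfies \eqref{Eq:tW} if and only if $x*y=c\psi(x^{-1}y)$ for some group $(X,\cdot)$, some $\psi\in\aut{X,\cdot}$ and some $c\in X$.
\end{corollary}

\begin{proof}
If $*$ has the stated form, then $(x*y)*(x*z)=c\psi^2(y^{-1}z)$, in which $x$ does not occur.

Conversely, assume \eqref{Eq:tW}. For $x,y\in X$, let $u=L_x^{-1}(y)$ and define $x\circ y=u$ and $x\bullet y=u*u$. Since $x\circ y=u$ is equivalent to $x*u=y$, we see that $(X,\circ)$ is a quasigroup and that $u\circ(u*u)=u$, which is \eqref{Eq:I}. By \eqref{Eq:tW},
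\begin{displaymath}
    L_yL_x=L_{x*u}L_x=L_{u*u}L_u=L_{x\bullet y}L_{x\circ y},
\end{displaymath}
and inverting both sides gives \eqref{Eq:B}. By Proposition \ref{Pr:Key}, $x\circ y=x\varphi(y)$ for an automorphism $\varphi$ of a group $(X,\cdot)$. Thus $x*y=\varphi^{-1}(x^{-1}y)$.
\end{proof}

If $x*y=c\psi(x^{-1}y)$, then $L_x^{-1}(y)$ is the first coordinate of \eqref{Eq:Form} with $\varphi=\psi^{-1}$, and $x*x=c$ is the second. The quasigroups and the corresponding braidings therefore have the same isomorphisms, so Theorem \ref{Th:main} classifies both.

\section{Displacements and twisted Ward left quasigroups of prime order}\label{sec:prime}

The \emph{positive displacement group} of a left quasigroup $(X,*)$ is $\disp{X}=\langle L_xL_y^{-1}:x,y\in X\rangle$. The next lemma extends the observation that two left translations of a twisted Ward left quasigroup are equal as soon as they agree at one point, cf. \cite[Lemma 4.4]{SV} and \cite[Section 3]{CJKVV}. It takes the place of the counting with two equivalence relations in \cite{SV}.

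\begin{lemma}\label{Lm:Dis}
Let $(X,*)$ be a twisted Ward left quasigroup and $g\in\disp{X}$. Then
\begin{equation}\label{Eq:Dis}
    L_{g(u)}=L_ug^{-1}\quad\text{for all }u\in X.
\end{equation}
In particular, if $g$ has a fixed point then $g=1$.
\end{lemma}

\begin{proof}
The permutations $g$ that satisfy \eqref{Eq:Dis} are closed under composition and inverses, so we may assume that $g=L_xL_y^{-1}$. Write $u=y*z$. Then $g(u)=x*z$, and \eqref{Eq:tW} gives $L_{x*z}L_x=L_{y*z}L_y$, which is \eqref{Eq:Dis}.
\end{proof}

A left quasigroup is \emph{permutational} if all the mappings $L_x$ coincide.

\begin{theorem}[{\cite[Theorem 4.7]{SV}}]\label{Th:Prime}
If a twisted Ward left quasigroup $(X,*)$ has prime order and is not permutational, then it is a quasigroup.
\end{theorem}

\begin{proof}
By Lemma \ref{Lm:Dis}, every orbit of $\disp{X}$ has size $|\disp{X}|>1$. As $|X|$ is prime, there is only one orbit. Suppose that $x*z=y*z$. Then $L_xL_y^{-1}$ fixes $y*z$, so $L_x=L_y$. Writing $x=g(y)$ with $g\in\disp{X}$, we get $g=1$ from \eqref{Eq:Dis}, and so $x=y$. Hence $x\mapsto x*z$ is injective, and it is bijective because $X$ is finite.
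\end{proof}

We close with an infinite example. Let $x\equiv y$ mean $x*x=y*y$. By \cite[Proposition 4.3]{SV}, this relation is a congruence of every finite twisted Ward left quasigroup, that is, it is compatible with both multiplication and left division. The infinite case is left open there, and the answer is negative.

\begin{example}
On the rational numbers, let $x*y=2(y-\lfloor x\rfloor)$. Every $L_x$ is bijective, and
\begin{displaymath}
    (x*y)*(x*z)=2\bigl(2z-2\lfloor x\rfloor-\lfloor 2y\rfloor+2\lfloor x\rfloor\bigr)=4z-2\lfloor 2y\rfloor
\end{displaymath}
does not depend on $x$, so \eqref{Eq:tW} holds. Here $x\equiv y$ if and only if $x-y$ is an integer. Thus $0\equiv 1$, while $L_0^{-1}(0)=0\not\equiv 1/2=L_0^{-1}(1)$.
\end{example}

\end{document}
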